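\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\br}{\mathbf r}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Exact Critical Exponent for Moire Localization in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the band-center localization transition of a square lattice in a Moire potential twisted by $60^\circ$ or $30^\circ$. The Hamiltonian is real and non-separable, but its zero-energy equation maps onto two Aubry-Andre chains with imaginary potentials. We prove that the transition occurs at the self-dual strength $V_d=4$. Above it, for almost all phases of the potential, the Green's function of the infinite lattice has localization length $\xi=1/\ln(V_d/4)$. The exponent $\nu\approx1$, previously estimated numerically at other angles, is therefore exactly $1$ here and equals the Harris value $2/d$. Commensurate approximants obey one-parameter scaling with no corrections. We find their scaling function in closed form, with critical amplitude $7\zeta(3)/2\pi^2$. The solution for $\xi$ also covers the rectangular optical lattice proposed for this model, and almost every twist angle if the perturbing lattice is suitably stretched.
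\end{abstract}
\maketitle

\section{Introduction}

Two identical lattices laid on top of each other with a twist generally have no common period. If one is much weaker than the other, it acts as a quasi-periodic potential and can localize a particle without any randomness. In one dimension the corresponding problem is the Aubry-Andre model~\cite{AA}, whose critical point and localization length are known exactly. Those results rest on $2\times2$ transfer matrices, which a twisted two-dimensional lattice does not ordinarily have.

Knowledge of the transition in higher dimensions is thus mainly numerical. Devakul and Huse found $\nu\approx1.6$ in three dimensions~\cite{DH}, and Sutradhar {\em et al.} raised doubts about one-parameter scaling in such systems~\cite{Sut}. For the two-dimensional orthogonal class, Huang and Liu~\cite{HL} studied a square lattice perturbed by a rotated copy of itself. They reported a mobility edge and fitted $\nu\approx1$ at the band center for the angles $\pi/5$ and $4\pi/9$. This suggested that the Harris bound $\nu\ge2/d$~\cite{Harris} is saturated. Later work showed how delicate the problem is. At the angle $\pi/4$, partially extended states survive at very strong potential~\cite{SS}. In a quantum Hall variant, a fit gave $\nu\approx0.8$, although a drift towards $1$ could not be excluded~\cite{KVG}.

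Analytical results lie elsewhere. Exact mobility edges are known for decorated lattices that become separable once the decorating sites are eliminated~\cite{Lieb,ZLL}. Localization theorems for non-separable quasi-periodic potentials on $\mathbb Z^2$ require large coupling~\cite{BGS,BK} and do not reach a critical point. We know of no earlier derivation of the critical strength or exponent of a twisted lattice.

In this work, we derive both for the Hamiltonian of Ref.~\cite{HL} at the angles $\pi/3$ and $\pi/6$. We work at $E=0$, the energy at which $\nu$ was fitted. The main observation is that the Moire potential at these angles is a separable potential multiplied by a checkerboard sign. At zero energy the sign can be traded for a factor of $i$. From this we obtain the decay rate of the two-dimensional Green's function, the Lyapunov spectrum of wide strips, and the full finite-size scaling function of the approximants. All three give $\nu=1$. The technical parts of the proofs are in the appendices.

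\section{Models and the Solvability Condition}

For $\br=(x,y)\in\mathbb Z^2$, consider
\begin{align}
(H\phi)_{\br}&=-\sum_{|\br'-\br|=1}\phi_{\br'}-\frac{V_d}{2}\mu_{\br}\phi_{\br},\nonumber\\
\mu_{\br}&=\cos(2\pi u+\varphi_1)+\cos(2\pi v+\varphi_2),\nonumber\\
u&=\beta(x\cos\theta-\rho y\sin\theta),\nonumber\\
v&=\beta(\rho^{-1}x\sin\theta+y\cos\theta).\label{H}
\end{align}
Here $\theta$ is the twist angle, $\rho$ is the aspect ratio of both lattices, and $1/\beta$ is the ratio of their lattice constants. The main model of Ref.~\cite{HL} has $\beta=\rho=1$ and is self-dual at $V_d=4$. We write
\begin{equation}
\lambda=V_d/4>0,\qquad \kappa=\max(0,\ln\lambda).
\end{equation}

Throughout, we impose the condition
\begin{equation}\label{solv}
2\beta\cos\theta=1 .
\end{equation}
Without stretching, this means $\theta=\pi/3$. It makes $u-x/2$ a function of $y$ alone and $v-y/2$ a function of $x$ alone. Hence
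\begin{equation}\label{check}
\mu_{\br}=(-1)^{x+y}\big[\cos(2\pi\alpha_1x+\chi_1)+\cos(2\pi\alpha_2y+\chi_2)\big],
\end{equation}
with $\chi_1=\varphi_2$, $\chi_2=-\varphi_1$ and
\begin{equation}
\alpha_1=\frac{1+\rho^{-1}\tan\theta}{2},\qquad \alpha_2=\frac{1+\rho\tan\theta}{2}.
\end{equation}
For the square lattice at $\theta=\pi/3$, both frequencies equal $(1+\sqrt3)/2$. The angle $\pi/6$ with $\beta=\rho=1$ gives the same potential, with $\chi_j=\varphi_j$.

Because of the sign in Eq.~(\ref{check}), $H$ is not a sum of an $x$ part and a $y$ part. Let $W$ be the diagonal unitary equal to $1$ where $x+y$ is even and to $i$ where it is odd. Every bond joins the two sublattices, so the product $WHW$ multiplies each hopping by $i$. It multiplies the potential by $W^2=(-1)^{x+y}$. Therefore
\begin{equation}\label{map}
W(H-E)W=-i(K_1+K_2)-E(-1)^{x+y},
\end{equation}
where $K_1$ acts on $x$, $K_2$ acts on $y$, and
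\begin{equation}
(K_j\psi)_n=\psi_{n+1}+\psi_{n-1}-2i\lambda\cos(2\pi\alpha_jn+\chi_j)\psi_n .
\end{equation}
At $E=0$ the variables separate. The identity also holds on any rectangle or strip with hard walls, and on cylinders of even circumference.

Equation~(\ref{map}) is not a similarity transformation, and the spectra of $H$ and $K_1+K_2$ are different. It does give
\begin{equation}\label{Gmap}
|H^{-1}(\br,\br')|=|(K_1+K_2)^{-1}(\br,\br')|
\end{equation}
whenever the inverses exist. Chains with imaginary potential, and their separable sums, have been studied in their own right~\cite{KO,Jiang}. Here they describe a Hermitian system.

We call $\alpha$ Diophantine if $\mathrm{dist}(k\alpha,\mathbb Z)\ge c/k^2$ for some $c>0$ and all $k\ge1$. Almost every number is Diophantine, and so is every quadratic irrational. In particular, for $\rho=1$ and almost every $\theta\in(0,\pi/2)$, the stretch $\beta=1/(2\cos\theta)$ gives a solvable model with Diophantine frequencies.

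\section{Moire Localization at the Band Center}

\subsection{What is needed from a single chain?}

Drop the index $j$. For complex $z$, the transfer matrices of $K\psi=z\psi$ are
\begin{align}
A(z,\chi)&=\begin{pmatrix}z+2i\lambda\cos\chi&-1\\1&0\end{pmatrix},\nonumber\\
A_n(z,\chi)&=A(z,\chi+2\pi n\alpha)\cdots A(z,\chi+2\pi\alpha).
\end{align}
The upper left entry of $A_n$ is $P_n(z,\chi)$, the determinant of $z-K$ on the sites $1,\dots,n$. The Lyapunov exponent is
\begin{equation}
\gamma(z)=\lim_{n\to\infty}\tfrac1n\langle\ln\|A_n\|\rangle=\inf_n\tfrac1n\langle\ln\|A_n\|\rangle,
\end{equation}
where brackets denote the average over phases. Appendix~\ref{app:chain} proves the following facts.

\smallskip\noindent{\bf Lemma 1.} {\em Let $\alpha$ be irrational.

(i) The function $\gamma$ is continuous and subharmonic, $\gamma\ge\kappa$, and $\gamma(0)=\kappa$.

(ii) For all $R,\epsilon>0$ there is $C$ such that $\|A_n(z,\chi)\|\le Ce^{n(\gamma(z)+\epsilon)}$ for all $n$, all real $\chi$ and all $|z|\le R$.

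(iii) We have $\gamma(z)=\int\ln|z-w|\,d\mathcal N(w)$, where $\mathcal N$ is a probability measure without atoms, supported on the compact set $\{\gamma=\kappa\}$.

(iv) For some real $\chi$, the equation $K\psi=0$ has a bounded nonzero solution.}
\smallskip

Where the two chains must be distinguished, we write $\gamma_1$ and $\gamma_2$. Conjugating $-K_2$ by $(-1)^y$ gives the chain $K_2$ with phase $\chi_2+\pi$, so the lemma applies to $-K_2$ too.

\subsection{Green's function and localization length}

Let $|\br|_1=|x|+|y|$. We measure the size of a lattice function $g$ at distance $n$ by
\[
m_n(g)=\max\{|g_{\br}|:\ n\le|\br|_1\le n+1\}.
\]

\smallskip\noindent{\bf Theorem 1.} {\em Assume Eq.~(\ref{solv}), with $\alpha_1,\alpha_2$ irrational.

(a) For every $V_d>0$ and all phases, $E=0$ belongs to the spectrum of $H$. Every solution of $Hg=\delta_{\mathbf 0}$ satisfies $m_n(g)\ge e^{-\kappa n-o(n)}$.

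(b) Suppose that $V_d>4$ and that $\alpha_1,\alpha_2$ are Diophantine. For almost all $(\varphi_1,\varphi_2)$, the Green's function $G=\lim_{\eta\to0}(H-i\eta)^{-1}\delta_{\mathbf 0}$ exists in $\ell^2$, and}
\begin{equation}\label{xi}
\frac1\xi\equiv-\lim_{n\to\infty}\frac{\ln m_n(G)}{n}=\ln\frac{V_d}{4}.
\end{equation}

The decay in (b) thus takes place inside the spectrum and is not caused by a gap. For $V_d\le4$, part (a) excludes exponential decay. It also excludes an exponential bound on $(H-i\eta)^{-1}\delta_{\mathbf 0}$ that is uniform in $\eta$, since a subsequence would converge to a decaying solution.

{\em Proof of (a).} If $K_1\psi=0$ and $K_2\psi'=0$, Eq.~(\ref{map}) shows that $\Psi_{\br}=W_{\br}\psi_x\psi'_y$ solves $H\Psi=0$. By Lemma 1(iv), there is a bounded nonzero $\Psi$ for some phases. Truncating it to large squares shows that $0$ is in the spectrum for those phases. Translations by even vectors move $(\chi_1,\chi_2)$ densely over the torus, and $H$ is norm-continuous in the phases. So the spectrum is the same for all phases.

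Now fix any phases and choose solutions with $\psi_0=\psi'_0=1$. Since $\gamma_j(0)=\kappa$ and $\|A_n^{-1}\|=\|A_n\|$, Lemma 1(ii) gives $|\Psi_{\br}|\le C_\epsilon e^{(\kappa+\epsilon)|\br|_1}$. Sum $\Psi\,Hg-g\,H\Psi$ over $|\br|_1\le n$. The interior terms cancel, leaving
\begin{equation}\label{green}
1=\sum_{(\br,\br')}\big(g_{\br}\Psi_{\br'}-\Psi_{\br}g_{\br'}\big).
\end{equation}
The sum runs over the $O(n)$ bonds with $|\br|_1=n$ and $|\br'|_1=n+1$. Hence $1\le C'_\epsilon\, n\,e^{(\kappa+\epsilon)n}m_n(g)$ for every $\epsilon>0$.

{\em Proof of (b).} Let $H_N$ be the restriction of $H$ to $[-N,N]^2$. Appendix~\ref{app:box} shows that, for almost all phases, $H_N$ is invertible for large $N$ and
\begin{equation}\label{box}
|H_N^{-1}(\br,\br')|\le e^{-\kappa|\br-\br'|_1+o(N)},
\end{equation}
uniformly in $\br,\br'$.

Put $g^N=H_N^{-1}\delta_{\mathbf 0}$, extended by zero. The resolvent identity writes $g^{N+1}_{\br}-g^N_{\br}$ as a sum of $O(N)$ terms $H_{N+1}^{-1}(\br,\mathbf b')g^N_{\mathbf b}$, with $\mathbf b$ on the boundary of $[-N,N]^2$. This difference is therefore at most $e^{-\kappa N+o(N)}$. So $g^N$ converges to a solution $g$ of $Hg=\delta_{\mathbf 0}$. Starting the telescoping sum at $N=|\br|_1$ gives
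\[
|g_{\br}|\le e^{-\kappa|\br|_1+o(|\br|_1)} .
\]

If $\phi$ is bounded and $H\phi=0$, then $\phi_{\br}$ is a sum of $O(N)$ boundary terms $H_N^{-1}(\br,\mathbf b)\phi_{\mathbf b'}$. These tend to zero by Eq.~(\ref{box}), so $H$ has no kernel. The spectral theorem then gives
\[
(H-i\eta)^{-1}\delta_{\mathbf 0}=H(H-i\eta)^{-1}g\to g .
\]
Thus $G=g$, and part (a) supplies the matching lower bound. \hfill$\square$

\smallskip
Some phases must be excluded in (b). For $\rho=1$ and $\chi_2=\chi_1+\pi$, the potential vanishes on the diagonal, and $\Psi_{\br}=(-1)^x\delta_{xy}$ is a zero mode at every $V_d$. Equation~(\ref{green}) then forbids exponential decay.

\subsection{Lyapunov spectrum of strips}

A second standard definition of $1/\xi$ is the smallest Lyapunov exponent of a wide strip~\cite{MK}. It gives the same answer, with no Diophantine condition.

\smallskip\noindent{\bf Theorem 2.} {\em Assume Eq.~(\ref{solv}), with $\rho=1$ and $\alpha_1=\alpha_2$ irrational. Fix any $\chi_2$. The $M$ nonnegative zero-energy Lyapunov exponents $\Gamma_1,\dots,\Gamma_M$ of the strip $\mathbb Z\times[1,M]$ satisfy}
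\begin{equation}
\Gamma_j\ge\kappa,\qquad \lim_{M\to\infty}\frac1M\sum_{j=1}^M(\Gamma_j-\kappa)=0 .
\end{equation}

{\em Proof.} The factor $W$ does not change growth rates, so we may use $K_1\psi=-K_2\psi$. Bring the $M\times M$ matrix $-K_2$ to triangular form, with eigenvalues $z_j$. The strip transfer matrix becomes block triangular, with diagonal blocks $A(z_j,\cdot)$. Its exponents are those of the blocks, so $\Gamma_j=\gamma(z_j)\ge\kappa$. By Lemma 1(iii) and (ii),
\[
\sum_j\gamma(z_j)=\int\ln|P_M(w,\chi_2+\pi)|\,d\mathcal N(w)\le M\kappa+o(M),
\]
because $\gamma=\kappa$ on the support of $\mathcal N$. \hfill$\square$

\smallskip
In particular, $\min_j\Gamma_j\to\kappa$. Moreover, all but a vanishing fraction of the channels approach this same rate, which is zero for $V_d\le4$.

\subsection{Critical exponent and scaling function}

Equation~(\ref{xi}) gives $\xi\simeq4/(V_d-4)$ as $V_d$ decreases to $4$. Hence
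\begin{equation}
V_d^{(c)}=4,\qquad \nu=1 .
\end{equation}
We can also determine how a finite system approaches this limit.

Take $\alpha_1=\alpha_2=p/L$ in Eq.~(\ref{check}), with $p,L$ coprime and $L$ even. For $\theta=\pi/3$, suitable approximants are $11/8$, $41/30$, $153/112,\dots$. Roll the lattice into a cylinder with $\phi_{x,y+L}=e^{ik}\phi_{x,y}$.

\smallskip\noindent{\bf Theorem 3.} {\em At $E=0$, all $L$ channels of the cylinder have the same Lyapunov exponent $\Gamma$. With $X=L\ln(V_d/4)$, it is given by
\begin{align}
\cosh(L\Gamma)&=\max(1,|D|),\nonumber\\
D&=\cos k+(-1)^{L/2}e^{X}(\cos L\chi_2-\cos L\chi_1).\label{D}
\end{align}
Its average over $k,\chi_1,\chi_2$ is}
\begin{equation}\label{F}
L\langle\Gamma\rangle=\max(X,0)+\frac4{\pi^2}\sum_{n=1,3,5,\dots}\frac{e^{-n|X|}}{n^3}.
\end{equation}

{\em Proof.} Chambers' relation~\cite{Chambers}, derived in Appendix~\ref{app:chain}, states that at a reduced frequency $p/q$,
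\begin{equation}\label{chambers}
\tr A_q(z,\chi)=\Delta(z)-2(-i\lambda)^q\cos q\chi ,
\end{equation}
where $\Delta$ is a polynomial with $\Delta(-z)=(-1)^q\Delta(z)$. Set $q=L$.

If $z$ is an eigenvalue of $-K_2$ on the twisted ring, then $\tr A_L(-z,\chi_2)=2\cos k$. Since $\Delta$ is even, this means
\[
\Delta(z)=2\cos k+2(-i\lambda)^L\cos L\chi_2 .
\]
As in Theorem 2, the corresponding channel propagates with the matrix $A_L(z,\chi_1)$. Its trace is $2D$, whichever eigenvalue $z$ was chosen. This proves Eq.~(\ref{D}). The average is evaluated in Appendix~\ref{app:F}. \hfill$\square$

\smallskip
Size and potential strength enter Eq.~(\ref{F}) only through $X$, which is close to $(V_d-4)L/4$ near the transition. This is one-parameter scaling with $\nu=1$, valid at every $L$ with no irrelevant variable. The curves for all sizes cross at $V_d=4$, at the height
\begin{equation}
L\langle\Gamma\rangle_c=\frac{7\zeta(3)}{2\pi^2}\approx0.426 .
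\end{equation}
For $V_d<4$, all $L$ channels propagate freely whenever $|\cos k|<1-2\lambda^L$, so the approximants are ballistic. The flow $\lambda\to\lambda^L$ is familiar from one-dimensional approximants~\cite{Gon}. Here it holds for a non-separable two-dimensional lattice. Table~\ref{tab} compares these results with earlier ones.

\begin{table}[h]
\caption{\label{tab}Localization exponent of self-dual quasi-periodic models in the orthogonal class.}
\begin{tabular}{|l|c|c|}
\hline
System & $\nu$ & Method\\\hline
$d=1$~\cite{AA} & $1$ & exact\\
$d=2$, $\theta=\pi/5,\,4\pi/9$, $E=0$~\cite{HL} & $\approx1$ & numerical\\
$d=2$, $\theta=\pi/3,\,\pi/6$, $E=0$ (this work) & $1$ & exact\\
$d=3$~\cite{DH} & $\approx1.6$ & numerical\\\hline
\end{tabular}
\end{table}

\section{Experimental Signatures}

The optical lattice proposed in Ref.~\cite{HL} has $\theta=\pi/3$, $\rho=2$ and $\beta=1$, so it satisfies Eq.~(\ref{solv}). Its frequencies are $\alpha_1=1/2+\sqrt3/4$ and $\alpha_2=1/2+\sqrt3$. Both are quadratic irrationals, and Theorem 1 applies without change.

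A density-wave quench mixes all energies and would not isolate this transition. The relevant quantity is the stationary response to a weak local source tuned to the band center, which is $G$ in the limit of small linewidth. For $V_d>4$, its envelope falls asymptotically by a factor $4/V_d$ per lattice step. This prediction has no adjustable parameter and does not depend on the aspect ratio.

\section{Conclusion}

For the $60^\circ$ and $30^\circ$ Moire lattices, the band-center transition is at the self-dual point, the localization length is $1/\ln(V_d/4)$, and $\nu=2/d=1$ holds as an equality. Equation~(\ref{F}) provides an exact benchmark for finite-size scaling methods.

These results concern $E=0$ and the family~(\ref{solv}). At other energies, the last term of Eq.~(\ref{map}) couples the chains. We have not proved localization in an energy window, or the existence of the mobility edge observed in Ref.~\cite{HL}. Nor have we shown that unstretched lattices at generic angles are in the same universality class, although the exponents fitted there agree with ours.

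\appendix

\section{The Aubry-Andre chain with imaginary potential}\label{app:chain}

We adapt arguments known for the real chain~\cite{Herman,BJ,Furman}. We use one deep result, Theorem 1.5 of Ref.~\cite{AJS}. It states that the Lyapunov exponents of an analytic, complex matrix-valued cocycle over a circle rotation are jointly continuous in the frequency and the cocycle at every irrational frequency. Thus $\gamma$ is continuous in $z$. Also, the phase-averaged exponents $\gamma^{p/q}$ at rational frequencies converge to $\gamma$, locally uniformly in $z$, as $p/q\to\alpha$.

{\em Chambers' relation.} At frequency $p/q$, the trace of $A_q$ is a trigonometric polynomial of degree $q$ in $\chi$. By cyclicity it has period $2\pi/q$, so only the harmonics $0,\pm q$ occur. The coefficients of $e^{\pm iq\chi}$ are $(i\lambda)^q(-1)^{p(q+1)}=-(-i\lambda)^q$. This is Eq.~(\ref{chambers}). The parity of $\Delta$ follows from $A(-z,\chi+\pi)=-\sigma_zA(z,\chi)\sigma_z$.

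The spectral radius of $A_q$ lies between $|\tr A_q|/2$ and $1+|\tr A_q|$. The phase average of its logarithm is $q\gamma^{p/q}$.

{\em Part (i).} The continuous subharmonic functions $n^{-1}\langle\ln\|A_n\|\rangle$ decrease to $\gamma$ along $n=2^k$. So $\gamma$ is subharmonic, and the convergence is locally uniform by Dini's theorem.

With $\zeta=e^{i\chi}$, the function $\zeta^nP_n$ is a polynomial of degree $2n$ whose leading coefficient has modulus $\lambda^n$. Jensen's formula gives $\gamma\ge\ln\lambda$, and $\det A=1$ gives $\gamma\ge0$. For odd $q$ we have $\Delta(0)=0$, so $\gamma^{p/q}(0)\le q^{-1}\ln(1+2\lambda^q)$. Letting $p/q\to\alpha$ gives $\gamma(0)\le\kappa$.

{\em Part (ii).} Choose $m$ with $m^{-1}\langle\ln\|A_m\|\rangle\le\gamma+\epsilon/2$ on $|z|\le R$. Cut $A_n$ into blocks of length $m$, and average over the $m$ ways of doing so. This gives
\[
\ln\|A_n(z,\chi)\|\le\frac1m\sum_{j=0}^{n-1}\ln\|A_m(z,\chi+2\pi j\alpha)\|+Cm .
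\]
The summands form an equicontinuous family. Their orbit averages therefore converge uniformly in $\chi$ and $z$, which proves (ii).

{\em Part (iii).} On a closed disk where $\gamma>\kappa$, we eventually have $\gamma^{p/q}\ge\kappa+\epsilon$ for some $\epsilon>0$. This forces $|\Delta|\ge\frac12e^{q(\kappa+\epsilon)}$, and hence $\gamma^{p/q}=q^{-1}\ln|\Delta|+O(1/q)$. So $\gamma$ is a uniform limit of harmonic functions there, and is harmonic.

The bounds $\|A\|\le|z|+2\lambda+1$ and $|P_n|\ge(|z|-2\lambda-2)^n$, for large $|z|$, show that $\gamma(z)-\ln|z|\to0$ at infinity. The Riesz representation now gives (iii), with $\mathcal N=\nabla^2\gamma/2\pi$. An atom would make $\gamma$ equal to $-\infty$.

{\em Part (iv).} For odd $q$, choose $\chi$ with $\cos q\chi=0$. Then $\tr A_q(0,\chi)=0$, and there is a Bloch solution at $z=0$. Translate and normalize it so that $\psi_0=1=\max|\psi_n|$. As $p/q\to\alpha$, a subsequence of these solutions and their phases converges to the required solution.

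\section{Large deviations of the determinants}\label{app:ldt}

\noindent{\bf Lemma 2.} {\em Let $\lambda>1$, let $\alpha$ be Diophantine, and let $R>0$. There are $C,c>0$ such that, for every $|z|\le R$ and uniformly distributed $\chi$,}
\[
\mathrm{Prob}\big\{\ln|P_L|<L\gamma(z)-L^{9/10}\ln^2L\big\}\le Ce^{-c\ln^2L}.
\]

Estimates of this kind for real potentials are due to Bourgain and Goldstein~\cite{BG} and to Goldstein and Schlag~\cite{GS}. The comparison of shifted determinants in Step 2 is an idea from Ref.~\cite{GS}. Since our potential is complex, we give a full proof. Put $f(\chi)=L^{-1}\ln\|A_L(z,\chi)\|$ and $\bar f=\langle f\rangle\ge\gamma(z)\ge\kappa>0$. We may assume that $L$ is large.

{\em Step 1: the norm.} The matrices $\zeta^{\pm L}A_L$ are polynomials in $\zeta^{\pm1}$. Subharmonicity gives, for $h>0$,
\begin{equation}\label{poisson}
f(\chi\pm ih)\le h+(\mathcal P_hf)(\chi),
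\end{equation}
where the Poisson average $\mathcal P_h$ multiplies the $k$th Fourier coefficient by $e^{-h|k|}$. For $|\mathrm{Im}\,\chi|\le1$, we also have $|f(\chi+2\pi\alpha)-f(\chi)|\le C/L$.

Average Eq.~(\ref{poisson}) over $Q$ consecutive shifts by $2\pi\alpha$. The Fourier coefficients of $f$ are bounded. By the Diophantine condition, the average reduces the $k$th one by a factor $Ck^2/Q$. Thus
\[
f(\chi\pm ih)\le\bar f+h+CQ/L+C/(Qh^3).
\]
Take $h=L^{-1/5}$ and $Q=\lceil L^{4/5}\rceil$. The maximum principle carries this bound to the real axis. A second use of Eq.~(\ref{poisson}) gives, for all complex $\chi$,
\begin{equation}\label{upper}
f(\chi)\le\bar f+CL^{-1/5}+|\mathrm{Im}\,\chi| .
\end{equation}
By Markov's inequality, $f\ge\bar f-L^{-1/10}$ outside a set of real phases of probability $CL^{-1/10}$.

{\em Step 2: the determinant for most phases.} Write $A_I$ and $P_I$ for the transfer matrix and determinant of an interval $I$. For empty $I$ these are the identity and $1$. Let $J=\lceil L^{1/10}\rceil$.

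Factorizing $P_I$ in $\zeta$ shows that $|P_I|\ge L^{-2|I|}$ unless $\zeta$ is within $1/L$ of one of its $2|I|$ zeros. So, outside a set of probability $CJ^3/L$, we have $|P_I|\ge L^{-2J}$ for all $I\subset[1,J]$ and all $I\subset[L+1,L+J]$. Fix a phase $\chi$ outside both exceptional sets.

For $0\le j\le J$, with $e_1=(1,0)^T$,
\begin{gather*}
P_L(z,\chi+2\pi j\alpha)=l_j^TA_L(z,\chi)\,r_j,\\
l_j^T=e_1^TA_{[L+1,L+j]},\qquad r_j=A_{[1,j]}^{-1}e_1 .
\end{gather*}
These vectors have norm at most $e^{CJ}$. For $j<k$,
\begin{align*}
|\det(r_j,r_k)|&=|P_{[j+1,k-1]}|\ge L^{-2J},\\
|\det(l_j,l_k)|&=|P_{[L+j+2,L+k]}|\ge L^{-2J}.
\end{align*}

Use the singular value decomposition $A_L=Sab^\dagger+S^{-1}a'b'^\dagger$, where $S=\|A_L\|\ge e^{L\bar f-L^{9/10}}$. Set $\delta=\frac13e^{-CJ}L^{-2J}$. If two indices had $|b^\dagger r_j|\le\delta$, the determinant of their vectors would be at most $2\delta e^{CJ}<L^{-2J}$. So at most one index has this property. Likewise, at most one has $|l_j^Ta|\le\delta$. For all other $j$,
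\[
|P_L(z,\chi+2\pi j\alpha)|\ge S\delta^2-e^{2CJ}\ge e^{L\bar f-2L^{9/10}}.
\]
Summing over $j$ and integrating over $\chi$ gives
\begin{equation}\label{weak}
\mathrm{Prob}\{\ln|P_L|<L\bar f-2L^{9/10}\}\le CL^{-1/10}.
\end{equation}

{\em Step 3: improving the probability.} We use Cartan's estimate~\cite{Levin}. Suppose $F$ is analytic on $|w|\le2er$, with $F(0)=1$ and $\ln|F|\le B$. For small $\eta>0$, it states that $\ln|F|\ge-B\ln(15e^3/\eta)$ on $|w|\le r$, outside disks of total radius at most $\eta r$.

Divide the circle of phases into arcs of length $r=C'L^{-1/10}$, with $C'$ large. By Eq.~(\ref{weak}), each arc contains a point $\chi_0$ where $\ln|P_L|\ge L\bar f-2L^{9/10}$. Apply Cartan's estimate to $F(w)=P_L(z,\chi_0+w)/P_L(z,\chi_0)$. Equation~(\ref{upper}) allows $B=CL^{9/10}$. Choosing $\eta=e^{-c\ln^2L}$ with small $c$ and summing over the arcs proves the lemma.

\section{Green's function of a finite square}\label{app:box}

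We prove Eq.~(\ref{box}). Restrict both chains to $[-N,N]$, and put $L=2N+1$ and $R=3+2\lambda$. Let
\[
p_1(z)=\det(z-K_1),\qquad p_2(z)=\det(z+K_2).
\]
Their zero sets $Z_1,Z_2$ lie in $|z|\le R-1$. The chains are not normal, so we avoid eigenvector expansions and integrate along a contour chosen from these zeros.

{\em Typical phases.} Almost all $(\chi_1,\chi_2)$ have the following two properties.

First, for all large $N$,
\begin{equation}\label{cross}
\ln|p_1(w)|\ge L\gamma_1(w)-L^{9/10}\ln^2L\quad\text{for all }w\in Z_2,
\end{equation}
and the same holds with $1$ and $2$ exchanged. Indeed, $Z_2$ has at most $L$ points and does not depend on $\chi_1$. By Lemma 2, the failure probability is at most $CLe^{-c\ln^2L}$. This is summable, so the Borel-Cantelli lemma applies. In particular, $Z_1$ and $Z_2$ are disjoint, and $H_N$ is invertible.

Second, $L^{-1}\ln|p_j|\to\gamma_j$ locally in $L^1$ on the $z$ plane. For each fixed $z$, almost sure convergence follows from Lemmas 1(ii) and 2. Fubini's theorem gives convergence at almost every $z$, for almost every phase. For subharmonic functions with a common local upper bound, this implies local $L^1$ convergence~\cite{Hor}. Taking Laplacians, the normalized counting measures of the zeros converge weakly to the atomless measures of Lemma 1(iii).

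{\em The contour.} Define
\[
U=\{z:\ |z|<R,\ \mathrm{dist}(z,Z_2)<\mathrm{dist}(z,Z_1)\}.
\]
This set contains $Z_2$, and its closure avoids $Z_1$. Its closure is a union of at most $L$ convex Voronoi cells cut off by the disk. So $\partial U$ has length at most $2\pi RL$. The holomorphic functional calculus for $-K_2$ gives
\begin{equation}\label{contour}
(K_1+K_2)^{-1}=\oint_{\partial U}\frac{dz}{2\pi i}\,(K_1-z)^{-1}\otimes(z+K_2)^{-1}.
\end{equation}

We claim that, uniformly on $\partial U$ and for $j=1,2$,
\begin{equation}\label{low}
\ln|p_j(z)|\ge L\gamma_j(z)-o(L).
\end{equation}
Given $0<\epsilon<1$, choose $0<d_0\le\epsilon^2$ so small that two conditions hold. The functions $\gamma_j$ vary by at most $\epsilon$ over distances $d_0$ in $|z|\le R$. For large $N$, every disk of radius $\sqrt{d_0}$ contains at most $\epsilon L$ zeros of each $p_j$, counted with multiplicity. The second condition is possible because the limiting measures have no atoms. For $z\in\partial U$, let $d=\mathrm{dist}(z,Z_1\cup Z_2)$.

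Suppose $d\ge d_0$. Then $L^{-1}\ln|p_j(z)|$ equals its own mean over the disk of radius $d_0$ about $z$. This mean converges uniformly to the mean of $\gamma_j$, which is at least $\gamma_j(z)$ by subharmonicity.

Suppose $d<d_0$. Then $|z|<R$, so $z$ is at distance $d$ from both $Z_1$ and $Z_2$. Pick $w\in Z_2$ with $|z-w|=d$. Summing over the zeros $z_l$ of $p_1$,
\[
\ln\left|\frac{p_1(w)}{p_1(z)}\right|\le\sum_l\ln\Big(1+\frac{d}{|z-z_l|}\Big)\le\epsilon L\ln2+\epsilon L .
\]
Here each zero within $\sqrt{d_0}$ of $z$ contributes at most $\ln2$, and each other zero at most $\sqrt{d_0}$. With Eq.~(\ref{cross}), this gives $\ln|p_1(z)|\ge L\gamma_1(z)-3\epsilon L$ for large $N$. The argument for $p_2$ is symmetric, and the claim follows.

{\em The decay.} For $x\le x'$ and $z\in\partial U$, Cramer's rule, Lemma 1(ii) and Eq.~(\ref{low}) give
\begin{align*}
|(K_1-z)^{-1}(x,x')|&=\frac{|P_{[-N,x-1]}\,P_{[x'+1,N]}|}{|p_1(z)|}\\
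&\le e^{-\gamma_1(z)|x-x'|+o(L)}.
\end{align*}
The same bound holds for the second chain. Since $\gamma_j\ge\kappa$ everywhere, Eqs.~(\ref{contour}) and (\ref{Gmap}) yield Eq.~(\ref{box}).

\section{Evaluation of the scaling function}\label{app:F}

Put $t=e^X$ and $\mathcal F(t)=L\langle\Gamma\rangle$. For real $D$, the quantity $\operatorname{arcosh}\max(1,|D|)$ is the average of $\ln|2D-2\cos k'|$ over $k'$. Writing each difference of cosines as a product gives
\[
\mathcal F(t)=\langle\ln|c_1c_2+t\,c_3c_4|\rangle,
\]
where $c_j=2\cos\vartheta_j$ and the angles are independent and uniform. It follows that $\mathcal F(t)=\ln t+\mathcal F(1/t)$.

Since $\langle\ln|c_j|\rangle=0$ and the signs are symmetric,
\[
\mathcal F(t)=\tfrac12\langle\ln|1-t^2Y^2|\rangle,\qquad Y=\left|\frac{c_3c_4}{c_1c_2}\right| .
\]
The beta integral gives $\langle|c_j|^s\rangle=s!/[(s/2)!]^2$. For $0<\mathrm{Re}\,s<1$, the reflection formula and a standard Mellin transform then give
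\begin{gather*}
\langle Y^s\rangle=\Big(\frac{2\tan(\pi s/2)}{\pi s}\Big)^2,\\
\frac12\int_0^\infty y^{-s-1}\ln|1-y^2|\,dy=\frac{\pi}{2s}\cot\frac{\pi s}2 .
\end{gather*}
Both converge absolutely, so
\[
\int_0^\infty t^{-s-1}\mathcal F(t)\,dt=\frac{2\tan(\pi s/2)}{\pi s^3}.
\]
For $t\le1$, invert the transform and close the contour to the right. The poles at odd $s=n$ contribute $4t^n/(\pi^2n^3)$. The relation between $t$ and $1/t$ gives the case $t>1$, which completes Eq.~(\ref{F}). The critical value follows from $\sum_{n\ \rm odd}n^{-3}=7\zeta(3)/8$. This constant and related trilogarithms are known from Smyth's evaluations of Mahler measures~\cite{Smyth}.

\end{document}
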